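# ON THE ROTHBLUM INDEX THEOREM FOR A MAP PRESERVING A NONPOLYHEDRAL CONE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ leave invariant a proper cone $K$, and let $\lambda$ be a distinguished eigenvalue of $A$. Denote by $m_\lambda$ the largest order of a generalized eigenvector for $\lambda$ in $K$, and by $\ell_\lambda$ the largest number of members of a chain of semi-distinguished invariant faces associated with $\lambda$. Tam and Schneider proved that $\ell_\lambda=m_\lambda$ when $K$ is polyhedral. By passing from faces to order ideals, we obtain an exact index theorem that holds for every proper cone and contains theirs. For faces themselves we prove that $\ell_\lambda\le m_\lambda\le 1+\lfloor q\rfloor(\ell_\lambda-1)$ whenever $K$ satisfies a contact condition with exponent $q$. Polyhedral cones have exponent $1$. Homogeneous cones have exponent $2$, and every pair allowed by $\ell_\lambda\le m_\lambda\le 2\ell_\lambda-1$ is realized by a completely positive map. A spectrahedral cone on which $\ell_\lambda=m_\lambda$ always holds is shown to be polyhedral. We also settle the two questions posed by Tam and Schneider, the first in the negative and the second in the affirmative.

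*Key words and phrases.* Cone-preserving map, index, invariant face, perfect order ideal, homogeneous cone, spectrahedral cone.

## 1. Introduction

Rothblum [Rot] showed that the index of the spectral radius of a nonnegative matrix is the number of members of a longest chain of basic classes. Hershkowitz and Schneider [H–S] treated the other distinguished eigenvalues. Tam and Schneider [T–S] found the geometric form of these results. They call an invariant face *semi-distinguished*, associated with $\lambda$, if it is join-irreducible among invariant faces and has a generalized eigenvector for $\lambda$ in its relative interior. With $\ell_\lambda$ and $m_\lambda$ as in the abstract, their main result is the following.

**Theorem A** [T–S, Theorem 5.1]. *If $K$ is polyhedral and $AK\subseteq K$, then $\ell_\lambda=m_\lambda$ for every distinguished eigenvalue $\lambda$ of $A$.*

Their examples show that for other cones $\ell_\lambda$ may lie on either side of $m_\lambda$. Their Theorem 6.6 gives $\ell_\lambda\le m_\lambda$ for cones with the following property:

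**(E)** *the dual cone of every face of $K$ is facially exposed.*

The theory is surveyed in [Tam 2] and developed further in [Tam 3]. The indices of peripheral eigenvalues of positive maps on matrix algebras have been considered more recently in [Pas] and [B–S–S]. We know of no earlier exact index theorem for general cones. Nor do we know of an upper bound for $m_\lambda$ in terms of $\ell_\lambda$, even for positive maps on the positive semidefinite cones. The purpose of this paper is to supply both.

Section 2 contains notation and the results we quote. In Section 3 we study the invariant *perfect order ideals*. Perfect ideals come from the theory of ordered vector spaces ([Bon 2], [Ell]), and the use of invariant ideals to find eigenvectors goes back to [Bon 1]. For a polyhedral cone the perfect ideals are just the spans of faces. In general they also include subspaces tangent to the cone. We show that they put every cone-preserving map into a block triangular form resembling the Frobenius normal form.

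Section 4 contains the index theorem for an arbitrary proper cone (Theorem 4.1). Two definitions of a semi-distinguished face are considered in [T–S], one by join-irreducibility and one by spectral pairs. The first, applied to order ideals, and the second, applied to perfect ideals, each lead to longest chains with exactly $m_\lambda$ members. The index of $\rho(A)$, which may exceed $m_{\rho(A)}$, is obtained in the same way. Under (E) one chain serves for both definitions, and an example shows that this can fail without (E).

In Section 5 we return to faces. Under a contact condition with exponent $q$ we prove
$$\ell_\lambda\le m_\lambda\le 1+\lfloor q\rfloor(\ell_\lambda-1).$$
The case $q=1$ contains Theorem A. The case $q=2$ covers all homogeneous cones and the cones of polynomials nonnegative on an interval, and there we show that the bounds cannot be improved. We also prove that Theorem A characterizes the polyhedral cones among the spectrahedral ones.

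In Section 6 we answer Questions 9.1 and 9.2 of [T–S]. Two remaining problems are stated in Section 7. Results of [T–S] are numbered as in the arXiv version.

## 2. Preliminaries

Throughout, $K$ is a proper (closed, pointed, full, convex) cone in $\mathbb R^n$ with dual cone $K^*$, and $x\le y$ means $y-x\in K$. We write $A\in\pi(K)$ if $AK\subseteq K$, and "invariant" means $A$-invariant. The face generated by a set $S$ is $\Phi(S)$. Range and nullspace are denoted by $\mathcal R$ and $\mathcal N$, and $E_\lambda=\mathcal N((A-\lambda I)^n)$. An eigenvalue is *distinguished* if it has an eigenvector in $K$.

The dual cone $F^*$ of a face $F$ is taken in $\operatorname{span}F$. A face $D$ of $F^*$ is *exposed* if it contains every element of $F^*$ that vanishes on $F\cap D^\perp$, and $F^*$ is *facially exposed* if all its faces are exposed. For an invariant face $F$, let $A_F$ be the restriction of $A$ to $\operatorname{span}F$, and let $\rho_F$ be its spectral radius. An eigenvector of $A_F^T$ in $F^*$ will be called a *dual eigenvector of $F$*. Uniqueness of eigenvectors is always meant up to multiples.

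We use the following known results.

**(2.1)** [B–P, Chapter 1, §3]. A linear map that preserves a proper cone has in that cone an eigenvector for its spectral radius. If it has no eigenvector on the boundary of the cone, then its spectral radius is an algebraically simple eigenvalue.

**(2.2)** [Tam 1, Theorem 5.1], [T–S, Theorem 4.4]. A nonzero invariant face $F$ has a generalized eigenvector in its relative interior if and only if all its dual eigenvectors belong to $\rho_F$. Such a generalized eigenvector belongs to $\rho_F$, and its order is the index of $\rho_F$ for $A_F$.

**(2.3)** [T–S, Theorems 6.1 and 6.6]. Suppose that $K$ satisfies (E), and let $F$ be a nonzero invariant face. Then $F$ is semi-distinguished if and only if it has a unique dual eigenvector. In any case $F$ includes a semi-distinguished face $G$ with $\rho_G=\rho_F$ such that this eigenvalue has the same index for $A_G$ as for $A_F$.

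We fix a nonzero invariant face $K_0$ and put
$$\lambda=\rho_{K_0},\qquad V=\operatorname{span}K_0,\qquad N=(A-\lambda I)|_V .$$
Let $Q$ be the spectral projection of $V$ onto $V\cap E_\lambda$. For $v\in V$, let $d(v)$ be the least $k\ge0$ with $N^kQv=0$. Put
$$V_k=\{v\in V:d(v)\le k\}\quad(k\ge 0),\qquad T_k=N^{k-1}Q\quad(k\ge1).$$
The *index* of an invariant subspace $J\subseteq V$ is $\nu(J)=\max_{v\in J}d(v)$. This is the index of $\lambda$ for $A|_J$. For an invariant face $F\subseteq K_0$ we write $\nu(F)=\nu(\operatorname{span}F)$. Thus $\nu(F)\ge1$ exactly when $F\ne\{0\}$ and $\rho_F=\lambda$.

Two choices of $K_0$ are of main interest. If $K_0=K$, then $\nu(K_0)$ is the index of $\rho(A)$. For a distinguished eigenvalue $\lambda$ we may instead take
$$K_0=K_\lambda:=\Phi(K\cap E_\lambda).$$
A relative interior point of $K\cap E_\lambda$ lies in $\operatorname{relint}K_\lambda$. Hence (2.2) gives $\rho_{K_\lambda}=\lambda$ and $\nu(K_\lambda)=m_\lambda$. Every semi-distinguished face associated with $\lambda$ lies in $K_\lambda$.

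The next lemma is a continuous-time form of [T–S, Corollary 4.8 and Theorem 4.9].

**Lemma 2.1.** *We have $e^{tN}K_0\subseteq K_0$ for $t\ge0$. As $t\to\infty$, the norm $\|e^{tN}v\|$ decays exponentially if $d(v)=0$, and is of exact order $t^{d(v)-1}$ otherwise. If $0\le u\le v\in V$, then $d(u)\le d(v)$. If $F\subseteq K_0$ is an invariant face, then $T_k(F\cap V_k)\subseteq F$.*

*Proof.* On $V$ we have $e^{tN}=e^{-\lambda t}e^{tA}$, so $e^{tN}$ preserves every invariant face in $K_0$. The nonzero eigenvalues of $N$ have negative real part. Hence $e^{tN}(v-Qv)$ decays exponentially, while $e^{tN}Qv$ is a polynomial in $t$. For $v\in V_k$ this gives
$$(k-1)!\,t^{1-k}e^{tN}v\longrightarrow T_kv .$$
Finally, there is a constant $c$ such that $0\le u\le v$ implies $\|u\|\le c\|v\|$. All the assertions follow. ∎

**Lemma 2.2.** *Let $w,z$ be dual eigenvectors of an invariant face $F$, with $w$ in the face $\Phi(z)$ of $F^*$. If $w$ belongs to $\rho_F$, then so does $z$.*

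*Proof.* Let $z$ belong to $\mu$, where $0\le\mu\le\rho_F$. For some $c>0$ we have $cz-w\in F^*$. Hence $c\mu^jz-\rho_F^{\,j}w\in F^*$ for all $j$, which forces $\mu=\rho_F$. ∎

## 3. The invariant perfect ideals associated with a cone-preserving map

A subspace $J$ is an (*order*) *ideal* if $J\cap K$ is a face of $K$; equivalently, if $0\le u\le v\in J$ implies $u\in J$. We call a subspace $J$ *perfect* if $J^\perp\cap K^*$ is a face of $K^*$. This is the dual description of perfectness due to Ellis [Ell]. It is unrelated to the perfect cones discussed in [T–S].

The map $J\mapsto J^\perp$ is an inclusion-reversing bijection from the perfect ideals for $K$ onto those for $K^*$. By Lemma 2.1, each $V_k$ is an invariant ideal. We include a proof of the following elementary facts for convenience.

**Lemma 3.1.**

(i) *Intersections of ideals are ideals, and sums of perfect subspaces are perfect. A subspace spanned by vectors of $K$ is perfect. In particular, the span of a face is a perfect ideal.*

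(ii) *The smallest ideal including a subspace $S$ is*
$$[S]=S+\operatorname{span}\Phi(S\cap K),$$
*and $[S]\cap K=\Phi(S\cap K)$. If $S$ is perfect, or invariant, then so is $[S]$.*

(iii) *If $K$ is polyhedral, then every perfect ideal is the span of a face.*

*Proof.* (i) An intersection of faces is a face, and $x^\perp\cap K^*$ is a face of $K^*$ for $x\in K$.

(ii) The face $\Phi(S\cap K)$ consists of the vectors of $K$ that are dominated by an element of $S$. So every element of $[S]$ is dominated by an element of $S$, and therefore $[S]\cap K=\Phi(S\cap K)$. Minimality and invariance are clear, and perfectness follows from (i).

(iii) Let $J$ be a perfect ideal, and let $D=J^\perp\cap K^*$. The cone $K+J$ is polyhedral, hence closed. So it is the dual of $D$ in $\mathbb R^n$, and its lineality space is $D^\perp$. Since $J$ is an ideal, the lineality space of $K+J$ is also $J$. Thus $J=D^\perp$. For a face $D$ of the polyhedral cone $K^*$, this subspace is spanned by the face $K\cap D^\perp$. ∎

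The invariant ideals therefore form a lattice, and so do the invariant perfect ideals. In both, the join of $H$ and $J$ is $[H+J]$.

**Lemma 3.2.** *Let $H$ be an invariant ideal, and let $F$ be an invariant face not included in $H$. Then some dual eigenvector of $F$ vanishes on $H\cap\operatorname{span}F$.*

*Proof.* The ideal $H$ misses $\operatorname{relint}F$. By separation, the elements of $F^*$ that vanish on $H\cap\operatorname{span}F$ form a nonzero closed pointed cone. This cone is preserved by $A_F^T$, so (2.1) applies in its span. ∎

The next result plays the part of the irreducibility of the diagonal blocks in the Frobenius normal form.

**Theorem 3.3.** *Let $H\subsetneq J$ be invariant perfect ideals with no invariant perfect ideal strictly between them. Let $B$ be the map induced by $A$ on $J/H$. Then $\rho(B)$ has algebraic multiplicity at most one as an eigenvalue of $B$.*

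*Proof.* Put $G=J\cap K$.

*Case 1: $G\not\subseteq H$.* The subspace $H+\operatorname{span}G$ is invariant and perfect, and it meets $K$ in $G$. So it equals $J$. The image $C$ of $G$ in $J/H$ is therefore a full convex cone preserved by $B$. It is pointed because $H$ is an ideal. It need not be closed, so we consider its closure $\overline C$.

Let $S$ be an invariant subspace with $H\subsetneq S\subseteq J$ such that $S/H$ is spanned by vectors of $\overline C$. We claim that $S/H$ meets $\operatorname{int}C$.

Every element of the face $H^\perp\cap K^*$ induces a functional that is nonnegative on $\overline C$. Hence $S^\perp\cap K^*$ is a face of that face, and $S$ is perfect. By Lemma 3.1 and the hypothesis, $[S]=J$, so $\Phi(S\cap K)=G$. Thus $S$ meets $\operatorname{relint}G$, which proves the claim.

If the lineality space of $\overline C$ were nonzero, it would meet $\operatorname{int}C$ by the claim. Then $0\in\operatorname{int}\overline C=\operatorname{int}C$, contrary to pointedness. So $\overline C$ is a proper cone. The claim also shows that every eigenvector of $B$ in $\overline C$ is interior. By (2.1), $\rho(B)$ is simple.

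*Case 2: $H^\perp\cap K^*\not\subseteq J^\perp$.* Apply Case 1 to $A^T$, $K^*$ and the pair $J^\perp\subsetneq H^\perp$. The map induced on $H^\perp/J^\perp$ is the adjoint of $B$.

*Case 3: $H\cap K=J\cap K$ and $H^\perp\cap K^*=J^\perp\cap K^*$.* Now every subspace between $H$ and $J$ is a perfect ideal. So $B$ has no nontrivial real invariant subspace, and all its eigenvalues are simple. ∎

Consequently, any maximal chain of invariant perfect ideals puts $A$ into a block triangular form in which the number of diagonal blocks having the eigenvalue $\rho(A)$ equals the algebraic multiplicity of $\rho(A)$.

## 4. The index theorem for an arbitrary proper cone

We keep the notation $K_0,\lambda,V$ of Section 2. The two definitions considered in [T–S, Section 4] have the following counterparts.

An invariant ideal $J\subseteq V$ is *semi-distinguished* if it is join-irreducible among invariant ideals and is the smallest invariant ideal containing some generalized eigenvector for $\lambda$.

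An invariant perfect ideal $J\subseteq V$ is *critical* if $\nu(J)\ge1$ and $\nu(H)<\nu(J)$ for every invariant perfect ideal $H\subsetneq J$. If $J$ is critical of index $k$, then all these $H$ lie in the ideal $V_{k-1}$. So, among invariant perfect ideals, $J$ is join-irreducible and is minimal with respect to containing any one of its generalized eigenvectors of order $k$ for $\lambda$.

**Theorem 4.1.** *Let $K$ be any proper cone, let $A\in\pi(K)$, and let $K_0$ be a nonzero invariant face. Put $\nu=\nu(K_0)$.*

(i) *A longest chain of semi-distinguished ideals in $V$ has exactly $\nu$ members.*

(ii) *A longest chain of critical perfect ideals in $V$ has exactly $\nu$ members.*

(iii) *If $K$ satisfies* (E), *then $V$ includes a chain of $\nu$ ideals that are both perfect and semi-distinguished.*

*Here $\nu=m_\lambda$ if $K_0=K_\lambda$, and $\nu$ is the index of $\rho(A)$ if $K_0=K$.*

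The proof depends on two results that are of independent interest. They extend Lemma 5.2 and Theorem 6.1 of [T–S] to all proper cones.

**Lemma 4.2.** *An invariant ideal $J\subseteq V$ of index $k\ge1$ is semi-distinguished if and only if every invariant ideal properly included in $J$ has index less than $k$.*

*Proof.* "If" part: All invariant ideals properly included in $J$ lie in the invariant ideal $J\cap V_{k-1}\ne J$. So $J$ is join-irreducible, and it is generated by any vector of $J\cap E_\lambda$ of order $k$.

"Only if" part: For $z\in K^*$, define a functional on $J$ by $\phi_z(v)=\langle z,T_kv\rangle$. It is nonnegative on $J\cap K$ by Lemma 2.1, and it vanishes on $NJ$. Its kernel is therefore an invariant ideal.

Suppose that $\dim T_kJ\ge2$. Since $K^*$ is full, two of the $\phi_z$ are linearly independent. Then $J$ is the sum of their kernels, contrary to join-irreducibility. Hence $J\cap V_{k-1}$, the kernel of $T_k|_J$, is a hyperplane of $J$.

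If an invariant ideal $H\subseteq J$ has index $k$, it follows that $J=H+(J\cap V_{k-1})$. Join-irreducibility gives $H=J$. ∎

**Theorem 4.3.** *For an invariant face $F\subseteq K_0$ with $\nu(F)\ge1$, the following are equivalent:*

(a) *$F$ has a unique dual eigenvector.*

(b) *$\operatorname{span}F$ is a semi-distinguished ideal.*

(c) *$\operatorname{span}F$ is a critical perfect ideal.*

*Proof.* Let $k=\nu(F)$, and let $T$ be the restriction of $T_k$ to $\operatorname{span}F$. Then $T\ne0$, $TF\subseteq F$ and $TA_F=\lambda T$. So the nonzero vectors of $T^TF^*$ are dual eigenvectors for $\lambda$. Fix one of them, $w$.

(a)⟹(b): We have $\mathcal R(T^T)=\mathbb Rw$, so $w^\perp\cap\operatorname{span}F=\mathcal N(T)\subseteq V_{k-1}$. By Lemma 3.2, every invariant ideal properly included in $\operatorname{span}F$ lies in $w^\perp$. Now apply Lemma 4.2.

(b)⟹(c): This follows from Lemma 4.2.

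(c)⟹(a): Let $z$ be any dual eigenvector. Put $D=\Phi(z)$ and $H=D^\perp\cap\operatorname{span}F$. Then $H$ is an invariant ideal properly included in $\operatorname{span}F$. An element of $K^*$ annihilates $H$ exactly when its restriction to $\operatorname{span}F$ lies in $F^*\cap\operatorname{span}D=D$. These elements form a face of $K^*$, so $H$ is perfect.

By (c), $H\subseteq\mathcal N(T)$. Hence $w$ annihilates $H$, that is, $w\in\Phi(z)$. By Lemma 2.2, $z$ belongs to $\lambda$. Let $t$ be the largest number with $z-tw\in F^*$. If $z-tw\ne0$, it is a dual eigenvector whose face does not contain $w$, and we have just seen that this is impossible. So $z=tw$. ∎

*Proof of Theorem 4.1.* The index increases strictly along either kind of chain, by Lemma 4.2 in (i) and by definition in (ii). So no chain has more than $\nu$ members. It remains to construct the chains.

(i): Choose $J_\nu$ minimal among the invariant ideals of index $\nu$ in $V$. Given $J_k$ of index $k\ge2$, the invariant ideal $J_k\cap V_{k-1}$ has index $k-1$. Choose in it a minimal invariant ideal $J_{k-1}$ of that index. All the $J_k$ are semi-distinguished by Lemma 4.2.

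(ii): Since $V$ is a perfect ideal, it includes a minimal invariant perfect ideal $J_\nu$ of index $\nu$, and this is critical. Suppose that $J_k$ is critical of index $k\ge2$. Let $H$ be maximal among the invariant perfect ideals properly included in $J_k$.

The spectral radius of the map induced on $J_k/H$ is at most $\lambda$. By Theorem 3.3, $\lambda$ has algebraic multiplicity at most one there. Hence $N(J_k\cap E_\lambda)\subseteq H$, and so $\nu(H)\ge k-1$. As $J_k$ is critical, $\nu(H)=k-1$. Take for $J_{k-1}$ a minimal invariant perfect ideal of index $k-1$ in $H$, and continue.

(iii): We show by induction on $k$ that the span of an invariant face $F\subseteq K_0$ of index $k\ge1$ includes a chain of perfect semi-distinguished ideals of indices $1,\dots,k$. By (2.3) we may assume that $F$ is semi-distinguished. By (2.3) and Theorem 4.3, $\operatorname{span}F$ then serves as the last member. This settles $k=1$.

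Let $k\ge2$. Take a generalized eigenvector $x\in\operatorname{relint}F$, which has order $k$, and put
$$Y_j=\operatorname{span}\{N^{k-j}x,\dots,N^{k-1}x\}\qquad(1\le j\le k).$$
For $z\in K^*$, the polynomial $\langle z,e^{tN}x\rangle$ is nonnegative for $t\ge0$, and $z\in Y_j^\perp$ exactly when its degree is less than $k-j$. Leading terms of such polynomials cannot cancel in a sum. Therefore each $Y_j$ is perfect.

The cone $Y_{k-1}\cap K$ contains $N^{k-1}x\ne0$ by Lemma 2.1. Let $g$ be a relative interior point of it. Then $G=\Phi(g)=\Phi(Y_{k-1}\cap K)$ is an invariant face of $F$, and $i=\nu(G)=d(g)$ satisfies $1\le i<k$. The induction hypothesis provides members of indices $1,\dots,i$ in $\operatorname{span}G$. For $i<j<k$ put
$$J_j=[Y_j]=Y_j+\operatorname{span}G .$$
This is an invariant perfect ideal of index $j$, lying between $\operatorname{span}G$ and $\operatorname{span}F$. It remains to show that it is semi-distinguished.

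Let $H\subseteq J_j$ be an invariant ideal of index $j$. Then $H$ contains a vector $y+f$ with $y\in Y_j$, $d(y)=j$ and $f\in\operatorname{span}G$. The vector $y$ is cyclic for $N$ on $Y_j$, and $g\in NY_j$. So $g=Nr(N)y$ for some polynomial $r$, and
$$g+Nr(N)f\in H\cap\operatorname{span}G .$$
By (2.2), every dual eigenvector $z$ of $G$ belongs to $\lambda$. Hence
$$\langle z,g+Nr(N)f\rangle=\langle z,g\rangle>0 .$$
Lemma 3.2 now gives $G\subseteq H$. Then $y\in H$, and so $H=J_j$. By Lemma 4.2, $J_j$ is semi-distinguished. ∎

When $K$ is polyhedral, Lemma 3.1(iii), Theorem 4.3 and (2.3) show that the critical perfect ideals in $\operatorname{span}K_\lambda$ are precisely the spans of the semi-distinguished faces associated with $\lambda$. In that case part (ii) is Theorem A.

The hypothesis in part (iii) cannot be omitted.

**Example 4.4.** For $w_1,w_2>0$ put $f(w)=w_1^2/w_2+w_2^2/w_1$. Consider the proper cone
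$$K=\{(u,w)\in\mathbb R^2\times\mathbb R^2: w_1,w_2>0,\ u_1,u_2\ge f(w)\}\ \cup\ (\mathbb R^2_+\times\{0\})$$
and the map $A(u,w)=(w,0)$. Take $K_0=K$, so that $\lambda=0$ and $\nu=2$. We show that no semi-distinguished ideal $J$ of index $2$ is perfect.

We have $J=[Y]$, where $Y=\operatorname{span}\{(a,b),(b,0)\}$ and $b\ne0$. The functionals $w_1$ and $w_2$ are both dual eigenvectors of $K$, so $J\ne\mathbb R^4$ by Theorem 4.3. Hence $Y$ misses $\operatorname{int}K$, which forces $b_1b_2\le0$.

If $b_1b_2<0$, then $Y\cap K=\{0\}$. So $J=Y$, and $J^\perp$ meets $\operatorname{int}K^*$. Thus $J$ is not perfect.

Otherwise we may assume $b=(1,0)$. Then $Y=\{w_2=0,\ u_2=a_2w_1\}$ meets $K$ in an extreme ray, and again $J=Y$. For large $c$, the two functionals $u_2-(a_2\pm1)w_1+cw_2$ belong to $K^*$. Their sum annihilates $J$, but neither of them does. So $J$ is not perfect.

## 5. Chains of semi-distinguished invariant faces

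The discrepancy between $\ell_\lambda$ and $m_\lambda$ can be bounded if vectors tangent to a face along a smaller face are suitably dominated. For real $q\ge1$, consider the following condition on $K$.

**(C$_q$)** *For every face $F$ of $K$, every face $D$ of $F^*$ and every $y\in D^\perp\cap\operatorname{span}F$, there are $g\in F\cap D^\perp$ and $h\in F$ such that*
$$\pm y\le s^{1-q}g+sh\qquad\text{for all }0<s\le1.\tag{5.1}$$

This condition is similar in spirit to the Hölder error bounds for faces used in conic optimization (see [Lou]).

**Theorem 5.1.** *Let $K$ satisfy* (C$_q$), *let $A\in\pi(K)$, and let $\lambda$ be a distinguished eigenvalue of $A$. Then*
$$\ell_\lambda\le m_\lambda\le1+\lfloor q\rfloor(\ell_\lambda-1).$$

Before the proof we examine the hypothesis. A cone is *spectrahedral* if it has the form $\{x:M(x)\succeq0\}$ for a linear map $M$ into real symmetric matrices. Let $F$ be a face of such a cone, and let $h\in\operatorname{relint}F$. Then $\mathcal N(M(h))\subseteq\mathcal N(M(x))$ for all $x\in\operatorname{span}F$. Compressing to $\mathcal R(M(h))$, we can thus represent $F$ in its span with $M(h)$ positive definite.

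A cone is *homogeneous* if its automorphisms act transitively on its interior. As in [T–S], $P(r)$ is the cone of real polynomials of degree at most $r$ that are nonnegative on $[0,1]$.

**Lemma 5.2.**

(i) *Condition* (C$_q$) *implies* (E).

(ii) *Polyhedral cones satisfy* (C$_1$).

(iii) *Spectrahedral cones with property* (E) *satisfy* (C$_2$). *In particular, homogeneous cones do.*

(iv) *The cones $P(r)$ satisfy* (C$_2$).

*Proof.* (i) Let $z\in F^*$ vanish on $F\cap D^\perp$. By (5.1), $|\langle z,y\rangle|\le s\langle z,h\rangle$ for all small $s$. So $z$ annihilates $D^\perp\cap\operatorname{span}F$, and $z\in F^*\cap\operatorname{span}D=D$.

(ii) Here $y=g_1-g_2$ with $g_1,g_2\in F\cap D^\perp$. Take $g=g_1+g_2$ and $h=0$.

(iii) Represent $F$ with $M(h)\succ0$, and take $g\in\operatorname{relint}(F\cap D^\perp)$. By (E), $D=F^*\cap g^\perp$. For $v_0\in\mathcal N(M(g))$, the functional $x\mapsto v_0^TM(x)v_0$ therefore lies in $D$. Hence $v_0^TM(y)v_0=0$.

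Write any vector as $v=v_0+v_1$, with $v_0\in\mathcal N(M(g))$ and $v_1\in\mathcal R(M(g))$. With constants independent of $v$ and $s$,
$$|v^TM(y)v|\le c\|v_1\|\,\|v\|\le c\,(s^{-1}\|v_1\|^2+s\|v\|^2)\le c'\,v^TM(s^{-1}g+sh)v .$$
This is (5.1) with $q=2$, after rescaling $g$ and $h$.

Homogeneous cones are spectrahedral [Chu] and facially exposed [T–T]. Their faces are homogeneous [G–I–L], and so are their duals [Vin]. Hence they satisfy (E).

(iv) By [B–T], each nonzero face of $P(r)$ is linearly isomorphic to some $P(k)$, and $P(k)^*$ is facially exposed. So let $F=P(k)$ and $D=F^*\cap p^\perp$ with $p\in F$. If $p=0$, then $y=0$. Otherwise $D$ is generated by the evaluations at the zeros of $p$ in $[0,1]$.

Let $g$ be a polynomial nonnegative on $[0,1]$ with exactly these roots, double in $(0,1)$ and simple at the endpoints. It divides $p$, so $g\in F\cap D^\perp$. Since $y$ vanishes at these roots, $y^2\le cg$ on $[0,1]$ for some $c$. Hence $|y|\le s^{-1}cg+s$ there. ∎

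*Proof of Theorem 5.1.* Take $K_0=K_\lambda$. By Lemma 5.2(i), (2.3) and Theorem 4.3, the spans of the semi-distinguished faces associated with $\lambda$ are semi-distinguished ideals. So $\ell_\lambda\le m_\lambda$.

Let $F$ be such a face, with $k=\nu(F)\ge2$, and let $w$ be its unique dual eigenvector. Put
$$D=\Phi(w),\qquad H=D^\perp\cap\operatorname{span}F,\qquad G=F\cap H .$$
The map $A_F^T$ preserves $D$ and has no eigenvector on its relative boundary. By (2.1), $\lambda$ is algebraically simple on $\operatorname{span}D$. It is therefore simple for the map induced by $A$ on $(\operatorname{span}F)/H$.

Take a generalized eigenvector $x\in\operatorname{relint}F$. It follows that $y=Nx$ lies in $H$, and $d(y)=k-1$. The invariant face $G$ contains $N^{k-1}x$ and differs from $F$. So $j=\nu(G)$ satisfies $1\le j<k$.

Choose $g\in G$ and $h\in F$ as in (5.1), and apply $e^{tN}$. By Lemma 2.1 there is a constant $c>0$ such that
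$$t^{k-2}\le c\,(s^{1-q}t^{j-1}+s\,t^{k-1})$$
for all large $t$ and all $0<s\le1$. Setting $s=1/(2ct)$, we get $t^{k-2}=O(t^{q+j-2})$. Thus $k-j\le\lfloor q\rfloor$.

By (2.3), $G$ includes a semi-distinguished face of index $j$, and $K_\lambda$ includes one of index $m_\lambda$. We can therefore descend from index $m_\lambda$ to index $1$ along a chain of semi-distinguished faces, losing at most $\lfloor q\rfloor$ at each step. There are at most $\ell_\lambda-1$ steps. ∎

**Corollary 5.3.** *Let $K$ be a homogeneous cone or one of the cones $P(r)$, and let $A\in\pi(K)$. For every distinguished eigenvalue $\lambda$,*
$$\ell_\lambda\le m_\lambda\le2\ell_\lambda-1 .$$
*In particular, the spectral radius of a positive linear map on the $r\times r$ real symmetric or complex hermitian matrices has index at most $2r-1$.*

*Proof.* Combine Theorem 5.1 and Lemma 5.2. For the last assertion, $m_{\rho(A)}$ is the index of $\rho(A)$ by (2.2) and (2.3), and a chain of nonzero faces has at most $r$ members. ∎

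For completely positive maps, the last bound can also be read off from a simultaneous block triangular form of the Kraus operators. The corollary requires only positivity. The next example shows that there is no further relation between $\ell_\lambda$ and $m_\lambda$ on positive semidefinite cones.

**Example 5.4.** Let $1\le\ell\le m\le2\ell-1$, and put $a=m-\ell$. Let $K$ be the cone of $\ell\times\ell$ real positive semidefinite matrices. Define
$$R=\sum_{i\le a}e_ie_{i+1}^T,\qquad L(X)=RX+XR^T+\sum_{a<i<\ell}X_{i+1,i+1}\,e_ie_i^T,\qquad A=e^L .$$
The map $L$ is nilpotent, so $1$ is the only eigenvalue of $A$. By the Lie product formula, $A$ is completely positive. Orders of generalized eigenvectors may be computed with $L$ in place of $A-I$.

For $i\le a+1$ we have $L^{2i-2}(e_ie_i^T)=\binom{2i-2}{i-1}e_1e_1^T$, so $d(e_ie_i^T)=2i-1$. For $i>a+1$ we have $L(e_ie_i^T)=e_{i-1}e_{i-1}^T$, so $d(e_ie_i^T)=a+i$. The sum of the $e_ie_i^T$ is interior to $K$. Hence Lemma 2.1 gives $m_1=a+\ell=m$.

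A face of $K$ consists of the matrices of $K$ with range in a subspace $U$. If the face is invariant, then its span is preserved by $L=\log A$. For $v\in U$ and $u\perp U$ we then have $L(vv^T)u=0$. Multiplying by $u^T$ gives $v_{i+1}u_i=0$ for $a<i<\ell$, and it follows that $\langle Rv,u\rangle=0$.

Thus $U$ contains $Rv$, and it contains $v_{i+1}e_i$ for $a<i<\ell$. So if $U$ contains a vector whose last nonzero coordinate is in position $i\ge2$, it also contains one for position $i-1$. Therefore $U=\operatorname{span}\{e_1,\dots,e_i\}$ for some $i$. Conversely, these subspaces give invariant faces.

The nonzero invariant faces thus form a chain of $\ell$ members, all semi-distinguished. Hence $\ell_1=\ell$.

*Remark* 5.5. For fixed $\ell$, the maps of Example 5.4 have the same spectrum and the same invariant faces. So these data cannot determine the index. For $\ell=2$, the two maps even have the same nonzero invariant perfect ideals, namely $\mathbb Re_1e_1^T$, $\{X:X_{22}=0\}$ and the whole space. This explains why Theorem 4.1(ii) cannot be stated with join-irreducibility alone.

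*Remark* 5.6. Property (E) is needed for the upper bound on spectrahedral cones. Let $K$ be the closed cone generated by the vectors $(1,t,\dots,t^{2r})$, $t\in\mathbb R$, where $r\ge 1$. This is the cone of positive semidefinite Hankel matrices. Let $A$ be induced by $t\mapsto t+1$, so that $m_1=2r+1$. An invariant face containing one of these generators contains infinitely many, and so equals $K$. The only other extreme ray is spanned by $(0,\dots,0,1)$. Hence $\ell_1=2$.

We now prove a converse of Theorem A.

**Theorem 5.7.** *If a proper spectrahedral cone $K$ is not polyhedral, then there is $A\in\pi(K)$ with $\rho(A)=1$, $m_1=3$ and $\ell_1\le2$. Thus a proper spectrahedral cone satisfies the conclusion of Theorem A for all $A\in\pi(K)$ if and only if it is polyhedral.*

*Proof.* Let $K=\{x:M(x)\succeq0\}$ with $M(h)\succ0$. By a theorem of Klee [Kle], a convex body is a polytope if all its planar sections through a given interior point are polygons. So there is a three-dimensional subspace $W\ni h$ for which $C=K\cap W$ is not polyhedral.

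The boundary of a compact base of $C$ is semialgebraic, hence a finite union of points and analytic arcs. One of the arcs is not a segment. Shrinking it, we obtain an analytic curve $x(t)$ in $C\cap\partial K$ such that $x(0),x'(0),x''(0)$ span $W$ and $M(x(t))$ has constant rank. These matrices are singular, so there is an analytic $v(t)\ne0$ with $M(x(t))v(t)=0$.

Put $v_0=v(0)$ and $v_1=v'(0)$. Define
$$\psi(x)=\begin{pmatrix}v_1^TM(x)v_1&v_1^TM(x)v_0\\ v_1^TM(x)v_0&v_0^TM(x)v_0\end{pmatrix},\qquad\psi(x(t))=\begin{pmatrix}a(t)&b(t)\\ b(t)&c(t)\end{pmatrix}.$$
Since $v_0+tv_1=v(t)+O(t^2)$, we have $b+ta=O(t^2)$ and $c+2tb+t^2a=O(t^4)$. With $\kappa=a(0)\ge0$, this gives
$$b=-\kappa t+O(t^2),\qquad c=\kappa t^2+O(t^3),$$
$$ac-b^2=a(c+2tb+t^2a)-(b+ta)^2=O(t^4).$$

If $\kappa=0$, the functional $v_0^TM(\cdot)v_0$ vanishes at $x(0),x'(0),x''(0)$, and hence at $h$, which is impossible. So $\kappa>0$. The expansions now show that $\psi$ maps $W$ isomorphically onto the $2\times2$ symmetric matrices. Identify the two spaces. Then $\psi$ is a projection onto $W$, all matrices in $\psi K$ are positive semidefinite, and $e_1e_1^T\in C$.

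Consider the set
$$\Gamma=\left\{(\beta,\alpha):\begin{pmatrix}\alpha&\beta\\ \beta&1\end{pmatrix}\in C\right\}.$$
It is convex and is closed under increasing $\alpha$. For small $t\ne0$ it contains $(b/c,a/c)$. Here $b/c\sim-1/t$ takes all real values of large modulus, while $a/c-(b/c)^2$ stays bounded. Therefore $\Gamma\supseteq\{\alpha\ge\beta^2+\gamma\}$ for some $\gamma>0$. It follows that $X+\gamma X_{22}e_1e_1^T\in C$ for every $X\succeq0$.

Let $A=B\psi$, where
$$B(X)=UXU^T+\gamma X_{22}\,e_1e_1^T,\qquad U=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Then $AK\subseteq C$. The map $B$ has a single Jordan block, of size $3$, for the eigenvalue $1$. So $\rho(A)=1$, $E_1=W$ and $m_1=3$.

A nonzero $X\in C$ is either a multiple of $e_1e_1^T$, or has $X_{22}>0$ and hence order $3$. An invariant face containing a vector of the second kind has $W$ in its span. It then contains $h$ and equals $K$. So only $\Phi(e_1e_1^T)$ and $K$ can be semi-distinguished faces associated with $1$. ∎

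## 6. Two questions of Tam and Schneider

Question 9.2 of [T–S] asks whether the following statement is true. It is proved there for polyhedral cones and for strictly convex cones.

**Theorem 6.1.** *Let $K$ satisfy* (E), *and let $A\in\pi(K)$. An invariant face $F$ with a generalized eigenvector for $\lambda$ in its relative interior is a join of semi-distinguished faces associated with $\lambda$.*

*Proof.* Let $F_0$ be the join of all such faces in $F$, and suppose that $F_0\ne F$. By Lemma 3.2, some dual eigenvector $w$ of $F$ vanishes on $F_0$. By (2.2), it belongs to $\lambda=\rho_F$.

Choose an invariant face $G\subseteq F$ that is minimal subject to $G\not\subseteq w^\perp$. All invariant faces properly included in $G$ lie in the face $G\cap w^\perp$, so $G$ is join-irreducible. The restriction $w'$ of $w$ to $\operatorname{span}G$ is a dual eigenvector of $G$, so $\rho_G=\lambda$.

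Let $z$ be any dual eigenvector of $G$. Then $G\cap z^\perp$ is an invariant face properly included in $G$, so $w'$ vanishes on it. Since $\Phi(z)$ is exposed, $w'\in\Phi(z)$. By Lemma 2.2, $z$ belongs to $\lambda$.

By (2.2), $G$ is therefore semi-distinguished and associated with $\lambda$. Hence $G\subseteq F_0\subseteq w^\perp$, a contradiction. ∎

Question 9.1 of [T–S] assumes only that $K^*$ is facially exposed. It asks whether the following then hold for every $A\in\pi(K)$. The *spectral pair* of an invariant face $F$ consists of $\rho_F$ and its index for $A_F$, and pairs are ordered lexicographically.

(i) A nonzero invariant face is semi-distinguished exactly when every smaller invariant face has a smaller spectral pair.

(ii) The number $m_{\rho(A)}$ equals the index of $\rho(A)$.

(iii) An invariant face with a generalized eigenvector in its relative interior includes a semi-distinguished face with the same spectral pair.

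All three statements are false. We begin with (ii).

**Example 6.2.** In the space of functions $f(s)=x_0+x_1s+x_2e^{-s}+x_3e^{-2s}$, let $K$ consist of those that are nonnegative on $\mathbb R$. This cone is closed and pointed. It is full, since it contains $1$, $e^{-s}$, $e^{-2s}$ and $s+e^{-s}$.

Let $(Af)(s)=f(s+1)$. Then $\rho(A)=1$ has index $2$, and $E_1$ consists of the affine functions. A nonnegative affine function is constant, so $m_1=1$.

It remains to show that $K^*$ is facially exposed. Let $\delta_s$ be evaluation at $s$ divided by $1+s+e^{-2s}$, which is positive. As $s\to+\infty$ and $s\to-\infty$, this tends to $\delta_+(f)=x_1$ and $\delta_-(f)=x_3$ respectively. All these functionals form a compact set in a hyperplane missing the origin. They therefore generate a closed cone, which is $K^*$. Each face of $K^*$ is generated by the generators it contains, and each face other than $K^*$ is annihilated by some nonzero $f\in K$.

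By Rolle's theorem, $f$ has at most three real zeros counted with multiplicity. Being nonnegative, it vanishes at no more than one point. If $x_1=x_3=0$, it vanishes nowhere. So the generators in a face other than $K^*$ lie in one of the pairs
$$\{\delta_a,\delta_+\},\qquad\{\delta_a,\delta_-\},\qquad\{\delta_+,\delta_-\}\qquad(a\in\mathbb R).$$
These pairs are exposed by $(e^{-s}-e^{-a})^2$, by $e^{a-s}-1+s-a$, and by $1$, respectively. Each single generator is the intersection of two pairs, and an intersection of exposed faces is exposed. Hence $K^*$ is facially exposed.

For (i) and (iii) we show that the hypothesis places no restriction on the behaviour of an invertible map on a face.

**Theorem 6.3.** *Let $C$ be a proper cone in $\mathbb R^r$, and let $B\in\pi(C)$ be invertible. There are a proper cone $K\subseteq\mathbb R^{r+1}$ and a number $\beta>0$ such that $K^*$ is facially exposed, $C\times\{0\}$ is a face of $K$, and $B\oplus(\beta)\in\pi(K)$.*

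*Proof.* We use the characteristic function
$$\varphi(z)=\int_Ce^{-\langle z,x\rangle}\,dx\qquad(z\in\operatorname{int}C^*).$$
It is strictly convex and homogeneous of degree $-r$, and it tends to infinity at $\partial C^*$ [F–K, Chapter I]. Fix $c\in\operatorname{int}C$ and put $\eta(z)=\langle z,c\rangle^{r+1}\varphi(z)$. This function is homogeneous of degree one and agrees with $\varphi$ where $\langle z,c\rangle=1$. So it is convex, and it is strictly subadditive on nonproportional vectors. It tends to infinity at each nonzero point of $\partial C^*$. Consequently
$$L=\{(z,t):z\in\operatorname{int}C^*,\ t\ge\eta(z)\}\cup\{(0,t):t\ge0\}$$
is a proper cone in which the sum of two linearly independent vectors is always interior. Its nontrivial faces are thus rays, and each is exposed by any supporting hyperplane containing it.

The invertible map $B^T$ preserves $\operatorname{int}C^*$. Since $BC\subseteq C$, a change of variables gives $\varphi(B^Tz)\le|\det B|^{-1}\varphi(z)$. Also, $\langle z,Bc\rangle/\langle z,c\rangle$ is bounded on $\operatorname{int}C^*$. So $\eta(B^Tz)\le\beta\eta(z)$ for some $\beta>0$, and $B^T\oplus(\beta)\in\pi(L)$.

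Take $K=L^*$. Its face orthogonal to $(0,1)$ is $C\times\{0\}$. ∎

For a given face $F$, statements (i) and (iii) depend only on $F$ and $A_F$. The two implications in (i) fail for the cones of [T–S, Examples 5.3 and 5.5], the latter taken with the matrix $A+I$. Statement (iii) fails for the cone of [T–S, Example 8.1]. All three matrices are invertible. Theorem 6.3 therefore disproves both implications of (i), as well as (iii).

The transcendental functions in Example 6.2 cannot be avoided. The following result extends the basis theorem for polyhedral cones [Tam 1, Theorem 7.5]. Its proof is related to the analytic approach to nonnegative bases in [H–N–R].

**Theorem 6.4.** *If $K$ is a semialgebraic proper cone and $A\in\pi(K)$, then $E_{\rho(A)}$ has a basis in $K$. In particular, $m_{\rho(A)}$ is the index of $\rho(A)$.*

*Proof.* Take $K_0=K$ and $x\in K$. The curve $e^{tN}Qx$ is polynomial, so its distance from $K$ is a semialgebraic function of $t$. This distance is at most $\|e^{tN}(x-Qx)\|$, which decays exponentially. A nonnegative semialgebraic function is either eventually zero or eventually bounded below by a power of $t$ [B–C–R, §2.6]. So $e^{tN}Qx\in K$ for all large $t$.

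Let $x$ run through a basis of $\mathbb R^n$ chosen in $K$, and fix one sufficiently large $t$. The resulting vectors lie in $K$ and span $E_{\rho(A)}$. ∎

## 7. Open questions

The upper bound in Theorem 5.1 is attained for every value of $\ell_\lambda$ when $q<3$. We have not determined what happens beyond this range.

*Question* 7.1. For integers $q\ge3$ and $\ell\ge2$, is there a map preserving a cone with property (C$_q$) for which $\ell_\lambda=\ell$ and $m_\lambda=1+q(\ell-1)$?

*Question* 7.2. Is a semialgebraic proper cone polyhedral whenever it satisfies the conclusion of Theorem A for all $A\in\pi(K)$? Theorem 5.7 settles the spectrahedral case.
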